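\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\Ind}{\mathbf{1}}
\newcommand{\ALG}{\mathsf{ALG}}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\opt}{\operatorname{opt}}
\newcommand{\spn}{\operatorname{span}}

\title{Commitment Is Free: Tight Non-adaptive Hiring Policies\\ under Arbitrary Interviewing Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A firm learns the values of applicants by interviewing them, and the set it interviews must lie in an arbitrary downward-closed family. An optimal policy schedules interviews adaptively and hires at the end. We ask how much is lost by a policy that fixes its interview list in advance and decides on each applicant on the spot. For matroid hiring constraints, fixing the list alone is known to cost a factor of 2. We show that the two restrictions together also cost exactly 2.

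The result holds for heterogeneous positions and for every gross substitutes objective, which includes overbooking penalties. When each hire is subject to $q$ matroid constraints or gross substitutes terms, the factor is at most $q+1$. Our policy simulates an adaptive one, computes prices along the simulated list, and interviews that list backwards. We also obtain a deterministic $1/(p+q)$-approximation for $p$-system interviewing constraints, a version with fixed thresholds, and a loss of $\Theta(1/\sqrt{k})$ when every department has $k$ openings.
\end{abstract}

\section{Introduction}

A recruiter would like to book all interviews before the first one takes place, and to give each applicant an answer before a competitor does. Both wishes have a price. A \emph{non-adaptive} policy cannot redirect interviews after a position is filled early. A \emph{committed} policy cannot compare an applicant with those who come later. \citet{EM} call the combined worst-case loss the \emph{adaptivity-commitment gap}. For ProbeTop-$k$, where the firm has $T$ interviews and $k$ identical openings, they round a linear program to retain a fraction $1-e^{-k}k^k/k!$ of the optimum.

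Interviewing constraints are often more complicated than a count. Interviews must fit calendars, require particular panels, or lie along a recruiting trip. Stochastic probing models this by an arbitrary family of feasible sets \citep{GNS16}, for which there is no useful linear program to round. We determine the adaptivity-commitment gap in this generality.

\textbf{One restriction at a time.} Suppose the hires must be independent in a matroid. \citet{BSZ} prove that some fixed interview set retains $1/2$ of the adaptive optimum, provided that hiring is done in hindsight, and that $1/2$ is best possible. Running the free-order prophet inequality of \citet{Yan} on that set gives a committed policy with guarantee $(1-1/e)/2\approx 0.316$. Multiplying two worst-case guarantees in this way can never give more than $0.373$, because the second factor is at most the i.i.d.\ constant $0.7454\ldots$ \citep{HK,Kertz}.

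\textbf{Both restrictions at once.} We show that the two losses do not multiply. We attach to every list $\sigma$ of applicants a number $W(\sigma)$, computed in one pass from the front of the list. Since the pass never looks ahead, it can follow an adaptive policy, and the policy earns at most $2\,\E W(\sigma)$. The same pass is also a backward induction for the \emph{reversed} list, so a committed policy that interviews $\sigma$ from the back earns at least $W(\sigma)$.

Table~\ref{tab:summary} summarizes the resulting guarantees.

\begin{table}[h]
\centering\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|l|l|l|}
\hline
Hiring side & From earlier work & This paper & Upper bound\\ \hline
One matroid & $\frac12(1-1/e)$ & $1/2$ & $1/2$\\ \hline
Gross substitutes & --- & $1/2$ & $1/2$\\ \hline
$q$ matroids & $\Omega(1/(q\log q))$, not committed & $1/(q+1)$ & $O(1/\sqrt q)$\\ \hline
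$k$ openings per department & $\frac12(1-e^{-k}k^k/k!)$ & $1-2/\sqrt k$ & $1-\binom{2k}{k}4^{-k}$\\ \hline
\end{tabular}
\caption{Fraction of the adaptive optimum earned by non-adaptive committed policies under arbitrary interviewing constraints. The second column follows from \citet{BSZ} and \citet{Yan}.}
\label{tab:summary}
\end{table}

\subsection{Outline of Results}

\textbf{General hiring objectives.} In our model an applicant can be hired under one of several contracts. The firm receives the realized values of the signed contracts plus a sum of gross substitutes terms, and each contract appears in at most $q$ terms. We convert any adaptive policy into a non-adaptive committed policy that earns at least $1/(q+1)$ times as much (Theorem~\ref{thm:main}). The conversion uses one simulated run and polynomial time. For $q=1$ the adaptivity-commitment gap is therefore exactly 2, the same as the adaptivity gap alone (Corollary~\ref{cor:two}). The freedom to reorder the list is necessary: without it, no guarantee above $1/e$ is possible (Proposition~\ref{prop:order}).

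When the interviewing constraint is a $p$-system and no term contains two contracts of one applicant, no simulation is needed. A greedily built list gives a $1/(p+q)$-approximation (Theorem~\ref{thm:greedy}). The argument also covers combinatorial auctions with XOS buyers (Corollary~\ref{cor:xos}).

\textbf{Matroid hiring constraints.} For one matroid, the factor $1/2$ is attained with a single threshold per applicant, fixed in advance (Theorem~\ref{thm:fixed}). If every department has at least $k$ openings, the guarantee is at least $1-2/\sqrt k$ (Theorem~\ref{thm:large}). Thus the asymptotic optimality found by \citet{EM} survives under any interviewing constraint. Their constant does not survive, for any $k$ (Proposition~\ref{prop:tight}).

Our constants are exact for $q=1$. For $q\ge2$ we do not know whether $q+1$ is the true gap.

\section{Related Work}

\textbf{Stochastic probing.} \citet{GN} study probing with matroid constraints on both the probed and the selected elements. For two-point values and intersections of $p$ and $q$ matroids respectively, \citet{ASW} give an adaptive $1/(p+q)$-approximation. Theorem~\ref{thm:greedy} attains that ratio non-adaptively, for general distributions and $p$-systems.

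\citet{GNS16} introduce arbitrary prefix-closed probing constraints. The idea of drawing a non-adaptive list as a random path of the adaptive decision tree is taken from their work and from \citet{BSZ}. The latter prove an adaptivity gap of 2 for monotone submodular objectives and $O(q\log q)$ for weighted $q$-extendible systems, in both cases selecting in hindsight. Some structure on the hiring side is needed, since \citet{RS} exhibit a gap of $\tilde\Omega(\log^2 n)$ for general downward-closed hiring constraints. For one hire and a cardinality budget, \citet{GS} obtain a factor of 2 with a single threshold.

\textbf{Prophet inequalities.} Without an interviewing constraint, our question becomes the free-order prophet inequality. Its sharp constant for one hire was recently shown to be $0.7454\ldots$ \citep{PT,Singhal,Li}. \citet{CHMS} obtain $1/(q+1)$ for sequential pricing under $q$ matroids, and \citet{MNV} study matchoids. In all of these works the set of applicants is given. Charging a hire for the reduction it causes in a residual optimum is an idea of \citet{KW}. Our treatment of XOS valuations uses supporting prices as in \citet{FGL}.

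\textbf{Local ratio.} Our pricing pass is a stochastic form of the local ratio algorithm of \citet{PS} for streaming matching. The rule that gives an element its exchange cost plus a common gain, separately in each matroid, is due to \citet{GJS}, who analyze it for two matroids using matroid kernels. We feed this rule expected gains, apply it to gross substitutes terms, and analyze it through a potential function.

\section{Problem Formulation and Preliminaries}

\subsection{The Hiring Problem}

There are $n$ applicants. Applicant $i$ has a finite set $E_i$ of \emph{contracts}, such as the positions that $i$ could fill. The sets $E_i$ are disjoint, with union $E$. Interviewing $i$ reveals a real vector $(V_e)_{e\in E_i}$ drawn from a known distribution with finite support. These vectors are independent across applicants, while the entries of one vector may be correlated. The interviewed set must belong to a nonempty downward-closed family $\FF\subseteq 2^{[n]}$.

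The firm signs a set $A$ of contracts, at most one for each interviewed applicant, and receives
\[
\sum_{e\in A}V_e+H(A),\qquad H(A)=\sum_{\ell}h_\ell(A\cap G_\ell).
\]
Each \emph{term} $h_\ell:2^{G_\ell}\to\R$ is a gross substitutes function on a set $G_\ell\subseteq E$, with $h_\ell(\emptyset)=0$. It need not be monotone or non-negative. We abbreviate $h_\ell(A\cap G_\ell)$ to $h_\ell(A)$. The instance has \emph{degree} $q$ if every contract lies in at most $q$ of the sets $G_\ell$. It is \emph{separated} if no $G_\ell$ contains two contracts of the same applicant.

A general policy chooses each interview after seeing the earlier ones, and chooses $A$ at the end. We write $R(P)$ for the expected reward of policy $P$, and $\OPT$ for its maximum. A non-adaptive policy interviews a fixed list whose members form a set in $\FF$. A committed policy decides irrevocably on each applicant before the next interview.

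\subsection{Gross Substitutes Terms}

The only property of a term $h:2^G\to\R$ that we use is the following:
\begin{equation}\label{eq:GS}
\text{for all }B\subseteq G,\ w\in\R^B,\quad
A\mapsto\max_{S\subseteq B}\{h(A\cup S)+w(S)\}\ \text{ is submodular on }2^{G\setminus B}.
\end{equation}
Here $w(S)=\sum_{e\in S}w(e)$. Examples of terms include matroid rank functions, assignment valuations, and concave functions of $|A|$ such as the overbooking penalty $-c\,(|A|-k)^+$.

A hard matroid constraint with rank function $r$ is represented by the term $-C(|A|-r(A))$ with $C$ large. Appendix~\ref{app:known} justifies \eqref{eq:GS} and checks that our policy never violates a constraint represented this way. Hence one matroid has degree 1, as do heterogeneous positions that each have their own capacity or penalty. An intersection of $q$ matroids, or more generally a $q$-matchoid, has degree $q$.

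\section{General Hiring Objectives}\label{sec:general}

Section~\ref{sec:prices} defines the prices and uses them to bound the adaptive optimum. Sections~\ref{sec:alg} and~\ref{sec:analysis} present and analyze the policy. Sections~\ref{sec:greedy} and~\ref{sec:xos} give two extensions. Omitted proofs are in Appendix~\ref{app:general}.

\subsection{Prices along a List}\label{sec:prices}

Fix a list $\sigma$ of distinct applicants. Write their contracts as $e_1,\dots,e_M$, following the order of $\sigma$ and using a fixed order within each $E_i$. We assign weights $w_\ell(e_s)$ for $s=1,\dots,M$ in turn. After step $s$, for $A$ disjoint from $\{e_1,\dots,e_s\}$, define
\[
\Phi^\ell_s(A)=\max_{S\subseteq G_\ell\cap\{e_1,\dots,e_s\}}\{h_\ell(A\cup S)+w_\ell(S)\}.
\]
For $e\notin A\cup\{e_1,\dots,e_s\}$, the \emph{cost} of $e$ given $A$ is
\[
c^\ell_s(e\mid A)=\Phi^\ell_s(A)-\Phi^\ell_s(A+e),\qquad c_s(e\mid A)=\sum_\ell c^\ell_s(e\mid A).
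\]
Note that $c^\ell_s(e\mid A)=0$ if $e\notin G_\ell$.

Step $s$ processes the contract $e=e_s$, of applicant $i$ say, as follows.
\begin{enumerate}
\item Its \emph{price} is $\pi_e=c_{s-1}(e\mid\emptyset)$.
\item Its \emph{gain} is $u_e=\E D_e$, where
\[
D_e=\Big(V_e-\pi_e-\sum_{f\in E_i\text{ before }e}D_f\Big)^+ .
\]
\item Its weight in each term with $e\in G_\ell$ is $w_\ell(e)=c^\ell_{s-1}(e\mid\emptyset)+u_e$.
\end{enumerate}
Prices, gains and weights are numbers determined by the list and the distributions. Only the $D_e$ are random. Their partial sums over $E_i$ are the running maxima of $(V_e-\pi_e)^+$, so
\begin{equation}\label{eq:U}
U_i:=\sum_{e\in E_i}D_e=\max_{e\in E_i}(V_e-\pi_e)^+ .
\end{equation}
Let $W(\sigma)=\sum_{s=1}^M u_{e_s}$. For a contract of an applicant outside $\sigma$, set $\pi_e=c_M(e\mid\emptyset)$.

As an illustration, take one opening and one contract per applicant. The price of an applicant is then the total gain so far, and the pass is the recursion $W\leftarrow W+\E(V_e-W)^+$ of optimal stopping.

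In general, the effect of a step is described by the excess costs
\[
d^\ell_e(A)=c^\ell_{s-1}(e\mid A)-c^\ell_{s-1}(e\mid\emptyset),\qquad d_e(A)=\sum_\ell d_e^\ell(A)\qquad(e=e_s),
\]
and by the potential $\Psi_s(A)=\sum_\ell\big(\Phi^\ell_s(A)-\Phi^\ell_s(\emptyset)\big)$. By \eqref{eq:GS}, each $d^\ell_e(A)$ is non-negative and non-decreasing in $A$.

\begin{lemma}\label{lem:update}
The following hold whenever the expressions are defined.
\begin{enumerate}
\item[(a)] $\sum_\ell\Phi^\ell_M(\emptyset)\le q\,W(\sigma)$.
\item[(b)] $\Psi_s(A)\le\Psi_{s-1}(A)-\min\{u_e,d_e(A)\}$, where $e=e_s$.
\item[(c)] $c_s(f\mid A)\ge c_{s-1}(f\mid A)$.
\end{enumerate}
\end{lemma}

Part (a) limits the total price of any set of contracts.

\begin{lemma}\label{lem:balanced}
Every $A\subseteq E$ satisfies $H(A)+\sum_{e\in A}\pi_e\le q\,W(\sigma)$.
\end{lemma}

An applicant's prices do not depend on who comes later in the list. This lets us apply Lemma~\ref{lem:balanced} to a list that is chosen adaptively.

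\begin{lemma}\label{lem:benchmark}
Let $P$ be any policy and let $\sigma$ be the random list that it interviews. Then $R(P)\le(q+1)\,\E W(\sigma)$.
\end{lemma}

\subsection{Approximation Algorithm}\label{sec:alg}

The policy $\ALG(\sigma)$ first runs the pricing pass on $\sigma$. It then interviews the applicants of $\sigma$ \emph{from last to first}. Suppose it has signed the set $A$ and now interviews the applicant with contracts $e_{a+1},\dots,e_b$. It finds a contract $e$ of this applicant maximizing
\[
V_e-c_a(e\mid A),
\]
and signs $e$ if this quantity is positive. Otherwise it rejects the applicant. The cost $c_a$ involves only the weights of $e_1,\dots,e_a$, whose applicants have yet to be interviewed.

Given an adaptive policy $P$, we obtain $\sigma$ by simulating $P$ on values that we draw ourselves, independently of the true ones. The members of $\sigma$ form a set in $\FF$, so $\ALG(\sigma)$ is feasible, non-adaptive and committed.

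\subsection{Analysis of $\ALG$}\label{sec:analysis}

Earlier hires make a contract more expensive, and so the policy collects less than its gain. Lemma~\ref{lem:update}(b) says that the potential has already been charged for this shortfall.

\begin{lemma}\label{lem:alg}
For every list $\sigma$, we have $R(\ALG(\sigma))\ge W(\sigma)$.
\end{lemma}

Lemmas~\ref{lem:benchmark} and~\ref{lem:alg} together give our main result.

\begin{theorem}\label{thm:main}
Consider an instance of degree $q$ with any downward-closed interviewing constraint. If $\sigma$ is the list interviewed in a simulated run of a policy $P$, then
\[
\E_\sigma R(\ALG(\sigma))\ \ge\ \frac{R(P)}{q+1}.
\]
In particular, some deterministic non-adaptive committed policy earns at least $\OPT/(q+1)$.
\end{theorem}

For tightness we use \emph{department instances}. Each applicant has one contract of non-negative value and belongs to one department, and each department has a given number of openings. These instances have degree 1. The case $k=1$ of the next proposition is due to \citet{BSZ}.

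\begin{proposition}\label{prop:tight}
For every $k\ge1$ and $\varepsilon>0$, there is a department instance with $k$ openings per department in which every non-adaptive policy, committed or not, earns at most $\big(1-\binom{2k}{k}4^{-k}+\varepsilon\big)\OPT$.
\end{proposition}

\begin{corollary}\label{cor:two}
For instances of degree 1, the adaptivity gap and the adaptivity-commitment gap both equal 2.
\end{corollary}

Commitment is free only because the list may be reordered.

\begin{proposition}\label{prop:order}
Suppose that, within each department, interviews must follow a prescribed order. For every $\varepsilon>0$, there is a department instance in which every non-adaptive committed policy earns at most $(1/e+\varepsilon)\OPT$.
\end{proposition}

Appendix~\ref{app:degree} shows that the gap must grow with the degree.

\subsection{Computing the List for $p$-Systems}\label{sec:greedy}

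The family $\FF$ is a \emph{$p$-system} if, for every $X\subseteq[n]$, any two maximal feasible subsets of $X$ differ in size by a factor of at most $p$. Intersections of $p$ matroids are examples. Build the \emph{greedy list} by repeatedly appending the applicant who increases $W$ the most, among those who keep the list feasible, until no applicant can be added.

\begin{theorem}\label{thm:greedy}
For a separated instance of degree $q$ in which $\FF$ is a $p$-system, the greedy list $\sigma$ satisfies $R(\ALG(\sigma))\ge\OPT/(p+q)$.
\end{theorem}

This algorithm is deterministic. It runs in polynomial time given explicit distributions, a membership oracle for $\FF$, and value oracles for the terms.

\subsection{Several Contracts per Applicant}\label{sec:xos}

Suppose instead that an interview with $i$ reveals a finite collection of vectors $v\in\R^{E_i}$. The firm may sign any $S\subseteq E_i$ and receives $\max_v v(S)$ from this applicant. With one capacity-one term per item, this is a combinatorial auction whose XOS buyers must be probed.

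\begin{corollary}\label{cor:xos}
In this model, separated instances of degree $q$ have a non-adaptive committed policy that earns at least $\OPT/(q+1)$.
\end{corollary}

\section{Matroid Hiring Constraints}\label{sec:matroid}

In this section applicant $i$ has a single contract with value $V_i\ge0$, the hires must be independent in a matroid, and the reward is their total value. Proofs are in Appendix~\ref{app:matroid}.

\subsection{Fixed Thresholds}

The costs used by $\ALG$ depend on earlier hires. A \emph{fixed-threshold policy} is simpler. It fixes a list and a threshold $\tau_i$ for each listed applicant, and hires $i$ exactly when $V_i>\tau_i$ and the hire is feasible.

\begin{theorem}\label{thm:fixed}
For every matroid and every downward-closed $\FF$, some fixed-threshold policy earns at least $\OPT/2$.
\end{theorem}

The thresholds again come from a single pass along a simulated list. The interviews are then sorted by $\E(V_i\mid V_i>\tau_i)$, as in \citet{Yan} and \citet{EM}.

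\subsection{Many Openings}

\begin{theorem}\label{thm:large}
Consider a department instance with at least $k\ge2$ openings in every department and any downward-closed $\FF$. Some non-adaptive committed policy earns at least
\[
\Big(1-\sqrt{2/k}\Big)\Big(1-\frac{e^{-k}k^k}{k!}\Big)\OPT\ \ge\ \Big(1-\frac{2}{\sqrt k}\Big)\OPT .
\]
\end{theorem}

We have $\binom{2k}{k}4^{-k}\ge 1/(2\sqrt k)>1/\sqrt{2\pi k}\ge e^{-k}k^k/k!$. Proposition~\ref{prop:tight} therefore shows that the rate $1/\sqrt k$ is correct, and that general interviewing constraints are strictly more costly than the budget of ProbeTop-$k$.

\section{Future Directions}

The exact gap for degree $q\ge2$ remains to be found, starting with bipartite matchings, where it lies between 2 and 3. The exact constant for $k\ge2$ openings is also unknown to us. On the computational side, Theorem~\ref{thm:main} reduces the design of a policy to the deterministic problem of maximizing $W(\sigma)$ over feasible lists. It would be useful to approximate this problem for routing and scheduling constraints. Finally, we do not know whether a constant gap persists when the XOS valuations of Section~\ref{sec:xos} are replaced by subadditive ones.

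\begin{thebibliography}{99}\small
\bibitem[Adamczyk et~al.(2016)]{ASW} Adamczyk M, Sviridenko M, Ward J (2016) Submodular stochastic probing on matroids. \emph{Mathematics of Operations Research} 41(3).
\bibitem[Bradac et~al.(2019)]{BSZ} Bradac D, Singla S, Zuzic G (2019) (Near) optimal adaptivity gaps for stochastic multi-value probing. \emph{APPROX/RANDOM}.
\bibitem[Chawla et~al.(2010)]{CHMS} Chawla S, Hartline JD, Malec DL, Sivan B (2010) Multi-parameter mechanism design and sequential posted pricing. \emph{STOC}.
\bibitem[Epstein and Ma(2022)]{EM} Epstein B, Ma W (2022) Selection and ordering policies for hiring pipelines via linear programming. arXiv:2210.04059.
\bibitem[Feldman et~al.(2015)]{FGL} Feldman M, Gravin N, Lucier B (2015) Combinatorial auctions via posted prices. \emph{SODA}.
\bibitem[Fisher et~al.(1978)]{FNW} Fisher ML, Nemhauser GL, Wolsey LA (1978) An analysis of approximations for maximizing submodular set functions II. \emph{Mathematical Programming Study} 8.
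\bibitem[Fujishige and Yang(2003)]{FY} Fujishige S, Yang Z (2003) A note on Kelso and Crawford's gross substitutes condition. \emph{Mathematics of Operations Research} 28(3).
\bibitem[Gallego and Segev(2022)]{GS} Gallego G, Segev D (2022) A constructive prophet inequality approach to the adaptive ProbeMax problem. arXiv:2210.07556.
\bibitem[Garg et~al.(2021)]{GJS} Garg P, Jordan L, Svensson O (2021) Semi-streaming algorithms for submodular matroid intersection. \emph{IPCO}.
\bibitem[Gupta and Nagarajan(2013)]{GN} Gupta A, Nagarajan V (2013) A stochastic probing problem with applications. \emph{IPCO}.
\bibitem[Gupta et~al.(2016)]{GNS16} Gupta A, Nagarajan V, Singla S (2016) Algorithms and adaptivity gaps for stochastic probing. \emph{SODA}.
\bibitem[Hill and Kertz(1982)]{HK} Hill TP, Kertz RP (1982) Comparisons of stop rule and supremum expectations of i.i.d.\ random variables. \emph{Annals of Probability} 10(2).
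\bibitem[Kertz(1986)]{Kertz} Kertz RP (1986) Stop rule and supremum expectations of i.i.d.\ random variables: a complete comparison by conjugate duality. \emph{Journal of Multivariate Analysis} 19(1).
\bibitem[Kleinberg and Weinberg(2012)]{KW} Kleinberg R, Weinberg SM (2012) Matroid prophet inequalities. \emph{STOC}.
\bibitem[Li(2026)]{Li} Li D (2026) The sharp order-selection prophet inequality. arXiv:2612.23684.
\bibitem[MacRury et~al.(2026)]{MNV} MacRury C, Nuti P, Vondr\'ak J (2026) Prophet inequalities and online contention resolution for matchoids. arXiv:2609.20939.
\bibitem[Murota(2003)]{Murota} Murota K (2003) \emph{Discrete Convex Analysis} (SIAM).
\bibitem[Paes~Leme(2017)]{PL} Paes Leme R (2017) Gross substitutability: an algorithmic survey. \emph{Games and Economic Behavior} 106.
\bibitem[Paz and Schwartzman(2017)]{PS} Paz A, Schwartzman G (2017) A $(2+\varepsilon)$-approximation for maximum weight matching in the semi-streaming model. \emph{SODA}.
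\bibitem[Peng and Tang(2026)]{PT} Peng B, Tang ZG (2026) Order-selection prophet inequality goes i.i.d. arXiv:2610.34892.
\bibitem[Rubinstein and Singla(2026)]{RS} Rubinstein A, Singla S (2026) Secretary, prophet, and stochastic probing via big-decisions-first. arXiv:2604.00437.
\bibitem[Singhal(2026)]{Singhal} Singhal N (2026) The sharp free-order prophet inequality. arXiv:2612.26700.
\bibitem[Yan(2011)]{Yan} Yan Q (2011) Mechanism design via correlation gap. \emph{SODA}.
\end{thebibliography}

\appendix

\section{Useful Known Results}\label{app:known}

\subsection{Gross Substitutes}

Gross substitutes set functions are exactly the $\mathrm M^\natural$-concave functions on $2^G$ \citep{FY}. This class is closed under adding a linear function and under maximizing over a subset of the variables, and its members are submodular \citep[Chapter~6]{Murota}. These facts give \eqref{eq:GS}. The maximum in \eqref{eq:GS} is found by the greedy algorithm using value queries \citep{PL}, so each $\Phi_s^\ell(A)$ can be computed in polynomial time.

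\subsection{Matroids}

For non-negative weights $y$, the maximum weight of an independent set is
\begin{equation}\label{eq:layer}
\opt(y)=\int_0^\infty r(\{j:y_j>x\})\,dx .
\end{equation}
For $h(A)=-C(|A|-r(A))$, property \eqref{eq:GS} can also be seen directly. An optimal $S$ takes every element of weight at least $C$ and then continues greedily, so the maximum equals
\[
-C|A|+\sum_{e\in B}(w(e)-C)^++\int_0^C r\big(A\cup\{e\in B:w(e)>x\}\big)\,dx,
\]
which is submodular in $A$.

Replacing a hard constraint by this term can only increase $\OPT$. To see that $\ALG$ respects the constraint, suppose $e$ is spanned by $A$ in matroid $\ell$. Adding $e$ to any superset of $A$ lowers $h_\ell$ by exactly $C$, so $c^\ell_a(e\mid A)=C$. Every other matroid term contributes a non-negative cost. Each remaining term contributes at least minus its largest marginal value, which does not depend on $C$. For large $C$ we get $V_e-c_a(e\mid A)<0$, and $e$ is not signed.

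\subsection{Hiring $k$ Applicants from a Fixed Set}

The following is the case $T=n$ of \citet[Lemma~1 and Theorem~1]{EM}; see also \citet{Yan}.

\begin{proposition}\label{prop:known}
Given independent non-negative values with finite support, there is a non-adaptive committed policy that hires at most $k$ applicants and earns at least $1-e^{-k}k^k/k!$ times the expected sum of the $k$ largest values.
\end{proposition}

\section{Proofs of Section~\ref{sec:general}}\label{app:general}

\subsection{Proof of Lemma~\ref{lem:update}}

Let $e=e_s$. If $e\notin G_\ell$, then $\Phi^\ell_s(A)=\Phi^\ell_{s-1}(A)$. If $e\in G_\ell$, we split the maximum according to whether $S$ contains $e$:
\begin{equation}\label{eq:step}
\Phi^\ell_s(A)=\max\big\{\Phi^\ell_{s-1}(A),\ w_\ell(e)+\Phi^\ell_{s-1}(A+e)\big\}
=\Phi^\ell_{s-1}(A)+\big(u_e-d^\ell_e(A)\big)^+ .
\end{equation}

For (a), take $A=\emptyset$. Each $\Phi^\ell_0(\emptyset)$ is zero, and step $s$ adds $u_e\ge0$ to at most $q$ of these numbers.

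For (b), subtract the case $A=\emptyset$ from \eqref{eq:step} and sum over the terms. This gives
\[
\Psi_{s-1}(A)-\Psi_s(A)=\sum_{\ell:\,e\in G_\ell}\min\{u_e,d^\ell_e(A)\}\ \ge\ \min\{u_e,d_e(A)\},
\]
because all $d^\ell_e(A)$ are non-negative.

For (c), equation \eqref{eq:step} gives
\[
c_s(f\mid A)-c_{s-1}(f\mid A)=\sum_{\ell:\,e\in G_\ell}\Big[\big(u_e-d^\ell_e(A)\big)^+-\big(u_e-d^\ell_e(A+f)\big)^+\Big].
\]
Each summand is non-negative, because $d^\ell_e$ is non-decreasing. \qed

\subsection{Proof of Lemma~\ref{lem:balanced}}

Let $A_1=A\cap\{e_1,\dots,e_M\}$ and $A_2=A\setminus A_1$. For every term,
\[
h_\ell(A)+w_\ell(A_1\cap G_\ell)\ \le\ \Phi^\ell_M(A_2)\ \le\ \Phi^\ell_M(\emptyset)-\sum_{e\in A_2}c^\ell_M(e\mid\emptyset).
\]
The first inequality takes $S=A_1\cap G_\ell$ in the definition of $\Phi^\ell_M$. The second is submodularity. Now sum over $\ell$. For $e\in A_1$ we have $\sum_{\ell:\,e\in G_\ell}w_\ell(e)\ge\pi_e$, since $u_e\ge0$. For $e\in A_2$ we have $\sum_\ell c^\ell_M(e\mid\emptyset)=\pi_e$. Hence $H(A)+\sum_{e\in A}\pi_e\le\sum_\ell\Phi^\ell_M(\emptyset)$, and Lemma~\ref{lem:update}(a) finishes the proof. \qed

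\subsection{Proof of Lemma~\ref{lem:benchmark}}

Run the pricing pass along the realized list $\sigma$, and evaluate each $U_i$ at the values that $P$ observed. Let $A$ be the set that $P$ signs. It contains at most one contract of each interviewed applicant, so \eqref{eq:U} and Lemma~\ref{lem:balanced} give, in every outcome,
\begin{equation}\label{eq:pathwise}
\sum_{e\in A}V_e+H(A)=\sum_{e\in A}(V_e-\pi_e)+\Big(H(A)+\sum_{e\in A}\pi_e\Big)\le\sum_{i\in\sigma}U_i+q\,W(\sigma).
\end{equation}
Condition on the history up to the moment when $P$ selects its $t$-th applicant $i$. The prices and gains of the contracts in $E_i$ depend only on the first $t$ members of the list, so they are now determined. The values of $i$ have not been observed and still have their original distribution. The conditional expectation of $U_i$ is therefore $\sum_{e\in E_i}u_e$. Summing over $t$ gives $\E\sum_{i\in\sigma}U_i=\E W(\sigma)$. Take expectations in \eqref{eq:pathwise}. \qed

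\subsection{Proof of Lemma~\ref{lem:alg}}

When the policy has signed $A$, and the applicants still to be interviewed own the contracts $e_1,\dots,e_b$, let
\[
Z=\sum_{e\in A}V_e+\Psi_b(A).
\]
At the start $Z=\Psi_M(\emptyset)=0$. At the end $Z$ is the reward, since $\Psi_0=H$. It suffices to show that interviewing applicant $i$ increases $Z$ by at least $\sum_{e\in E_i}u_e$ in conditional expectation.

Let $E_i=\{e_{a+1},\dots,e_b\}$, condition on the earlier interviews, and write $d_e=d_e(A)$. Since $\Psi_a(A+e)=\Psi_a(A)-c_a(e\mid A)$, the increase in $Z$ equals
\begin{equation}\label{eq:increase}
\big(\Psi_a(A)-\Psi_b(A)\big)+\max_{e\in E_i}\big(V_e-c_a(e\mid A)\big)^+ .
\end{equation}
By Lemma~\ref{lem:update}(b), the first part is at least $\sum_{e\in E_i}\min\{u_e,d_e\}$.

For the second part, let $e=e_s\in E_i$. Lemma~\ref{lem:update}(c) gives $c_a(e\mid A)\le c_{s-1}(e\mid A)=\pi_e+d_e$. We claim that
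\begin{equation}\label{eq:menu}
\max_{e\in E_i}(V_e-\pi_e-d_e)^+\ \ge\ \sum_{e\in E_i}(D_e-d_e)^+ .
\end{equation}
This is clear if the right side is zero. Otherwise let $f$ be the last contract in $E_i$ with $D_f>d_f$. Then $D_f>0$, so the definition of $D_f$ gives
\[
V_f-\pi_f-d_f=(D_f-d_f)+\sum_{e\in E_i\text{ before }f}D_e .
\]
This is at least the right side of \eqref{eq:menu}, because $d_e\ge0$ and the contracts after $f$ contribute nothing.

The values of $i$ are independent of the earlier interviews. By Jensen's inequality, the right side of \eqref{eq:menu} has conditional expectation at least $\sum_{e\in E_i}(u_e-d_e)^+$. So \eqref{eq:increase} has conditional expectation at least
\[
\sum_{e\in E_i}\big(\min\{u_e,d_e\}+(u_e-d_e)^+\big)=\sum_{e\in E_i}u_e ,
\]
as required. \qed

\subsection{Tightness of Guarantee}

Both propositions use one construction. Fix a department with applicants $1,\dots,m$, and a non-decreasing function $\kappa$ on $\{0,\dots,m\}$ with $\kappa(0)=0<\kappa(1)$. For a large number $B$, take $\lceil B/\kappa(1)\rceil$ independent copies of the department. Let $L_j(S)$ be the largest index that the set $S$ contains in copy $j$, or 0 if there is none. Define the downward-closed family
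\[
\FF=\Big\{S:\ \sum_j\kappa(L_j(S))\le B\Big\}.
\]

Consider a rule that interviews applicants $1,\dots,L$ of one department, for a stopping time $1\le L\le m$, and earns the random reward $Q$. An adaptive policy applies this rule to one copy after another. It opens a new copy whenever the sum of $\kappa(L)$ over the finished copies is at most $B-\kappa(m)$. This is feasible, and it ends with that sum above $B-\kappa(m)$. By Wald's identity, if $K$ copies are opened, the expected sum is $\E K\cdot\E\kappa(L)$ and the expected reward is $\E K\cdot\E Q$. Therefore
\[
\OPT\ \ge\ (B-\kappa(m))\,\frac{\E Q}{\E\kappa(L)} .
\]
Suppose that every policy in some non-adaptive class earns at most $\kappa(t)$ in expectation from a department in which it interviews only indices up to $t$. Then it earns at most $B$ overall. As $B\to\infty$, its fraction of $\OPT$ is at most
\begin{equation}\label{eq:gadget}
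\E\kappa(L)/\E Q+o(1).
\end{equation}

\paragraph{Proof of Proposition~\ref{prop:tight}.}
Let every value be 1 with probability $\rho$ and 0 otherwise, and set $\kappa(t)=\E\min\{\mathrm{Bin}(t,\rho),k\}$. This bounds the reward of every non-adaptive policy as required. The rule stops at the $k$-th success or at $m$.

Let $m\to\infty$ and then $\rho\to0$. Then $\E Q\to k$, and $\rho L$ converges in distribution to a $\mathrm{Gamma}(k,1)$ variable. Hence $\E\kappa(L)\to\E\min\{N,k\}$, where $N$ is Poisson with this random mean. That is,
\[
P_j:=\PP(N=j)=\binom{k+j-1}{j}2^{-k-j}.
\]
From $2(j+1)P_{j+1}=(k+j)P_j$ we get $(k-j)P_j=2(j+1)P_{j+1}-2jP_j$. Summing over $j<k$ gives
\[
\E(k-N)^+=2kP_k=k\binom{2k}{k}4^{-k}.
\]
So the ratio in \eqref{eq:gadget} tends to $1-\binom{2k}{k}4^{-k}$. \qed

\paragraph{Proof of Proposition~\ref{prop:order}.}
Give each department one opening, and require interviews in increasing order of index. Let $\rho=1/z$ for a large integer $z$. Applicant $t$ has value $(1-\rho)^{-t}$ with probability $\rho$ and 0 otherwise.

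Consider a committed policy that interviews only indices up to $t$ in a department. The other departments are independent of this one. By backward induction, the policy can do no better than hiring the first applicant of nonzero value from a fixed set $t_1<\dots<t_s\le t$. Since $t_j\le t-s+j$, this earns
\[
\sum_{j=1}^s\rho(1-\rho)^{j-1-t_j}\ \le\ s\rho(1-\rho)^{s-1}(1-\rho)^{-t}\ \le\ (1-1/z)^{z-1}(1-\rho)^{-t}=:\kappa(t),
\]
where we define $\kappa(t)$ this way for $t\ge1$.

The adaptive rule stops at the first nonzero value or at $m$, and it respects the prescribed order. It has $\E Q=m\rho/(1-\rho)$ and $\E(1-\rho)^{-L}=m\rho/(1-\rho)+1$. As $m\to\infty$ and then $z\to\infty$, the ratio in \eqref{eq:gadget} tends to $1/e$. \qed

\subsection{Dependence on the Degree}\label{app:degree}

The following tree example is in the spirit of \citet{BSZ}. Fix $m\ge2$. For each $t\le m$ and each sequence $(j_1,\dots,j_{t-1})\in[m]^{t-1}$, there is an applicant at depth $t$. A set is feasible to interview if it lies on one root-to-leaf path. Each applicant has $m$ contracts. One of them, chosen uniformly, has value 1, and the rest have value 0.

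There is a resource $(s,t,j)$ of capacity one for all $s<t\le m$ and $j\in[m]$. Contract $j$ of the applicant $(j_1,\dots,j_{t-1})$ uses $(s,t,j_s)$ for every $s<t$, and $(t,t',j')$ for every $t'>t$ and $j'\ne j$. The degree is at most $m^2$.

An adaptive policy signs the valuable contract $j_t$ at each depth $t$ and moves to the child indexed by $j_t$. These contracts use disjoint resources, so $\OPT\ge m$. On a fixed path, a contract $j\ne j_s$ at depth $s$ conflicts with every deeper contract. Thus all signed contracts except the deepest must match the path, and a non-adaptive policy earns at most $1+(m-1)/m<2$. The gap for degree $q$ is therefore $\Omega(\sqrt q)$.

\subsection{Proof of Theorem~\ref{thm:greedy}}

In a separated instance, processing a contract does not change the cost of another contract of the same applicant. So appending applicant $j$ to a list with $s$ contracts increases $W$ by
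\[
g_s(j)=\E\max_{e\in E_j}\big(V_e-c_s(e\mid\emptyset)\big)^+ .
\]
By Lemma~\ref{lem:update}(c), this can only decrease as the list grows. The set of applicants who can be added also shrinks. Hence the increments $\gamma_1,\dots,\gamma_m$ of the greedy list are non-negative and non-increasing, with sum $W(\sigma)$.

For every applicant $j$, let $\bar g_j=\E\max_{e\in E_j}(V_e-\pi_e)^+$, using the prices of the complete greedy list. These prices are deterministic. Applying Lemma~\ref{lem:balanced} as in \eqref{eq:pathwise}, and noting that the decision to interview $j$ is independent of the values of $j$, we get
\[
\OPT\le q\,W(\sigma)+\max_{S\in\FF}\sum_{j\in S}\bar g_j .
\]

We bound the last sum by the counting argument of \citet{FNW}. Let $I_t$ be the set of the first $t$ greedy applicants, and let $X_t=I_t\cup\{j:I_t+j\notin\FF\}$. These sets increase with $t$, and $X_m=[n]$. Since $I_t$ is a maximal feasible subset of $X_t$, every $S\in\FF$ has $|S\cap X_t|\le pt$. An applicant $j\in X_t\setminus X_{t-1}$ could have been appended in step $t$, so $\bar g_j\le\gamma_t$. With $\gamma_{m+1}=0$,
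\[
\sum_{j\in S}\bar g_j\le\sum_{t=1}^m(\gamma_t-\gamma_{t+1})\,|S\cap X_t|\le p\,W(\sigma).
\]
Thus $\OPT\le(p+q)W(\sigma)$, and Lemma~\ref{lem:alg} completes the proof. \qed

\subsection{Proof of Corollary~\ref{cor:xos}}

By separation, all prices of an applicant are known before any of that applicant's gains. Let $v^*$ be a revealed vector maximizing $\sum_{e\in E_i}(v_e-\pi_e)^+$, and redefine $D_e=(v^*_e-\pi_e)^+$. Then $U_i=\sum_{e\in E_i}D_e$ is the largest value of $v(S)-\pi(S)$ over the revealed $v$ and all $S\subseteq E_i$. Lemmas~\ref{lem:update}--\ref{lem:benchmark} hold with the same proofs.

The policy now chooses $v$ and $S$ to maximize $\sum_{e\in S}(v_e-c_a(e\mid A))$. By separation,
\[
\Psi_a(A\cup S)=\Psi_a(A)-\sum_{e\in S}c_a(e\mid A),
\]
so this maximum replaces the second part of \eqref{eq:increase}. Taking $v=v^*$ and $S=\{e:D_e>d_e\}$ shows that it is at least $\sum_{e\in E_i}(D_e-d_e)^+$. The rest of the proof of Lemma~\ref{lem:alg} is unchanged. \qed

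\section{Proofs of Section~\ref{sec:matroid}}\label{app:matroid}

\subsection{Proof of Theorem~\ref{thm:fixed}}

Loops are never hired, so we omit them from all lists. Given a list $\sigma$, we define thresholds $\tau_i$ and independent auxiliary variables $Y_i$ in the order of the list. For applicant $i$, let
\[
\theta_i=\int_0^\infty\Ind\big\{i\in\spn\{j\text{ before }i:\ Y_j>x\}\big\}\,dx,\qquad \tau_i=\E\theta_i .
\]
Put $p_i=\PP(V_i>\tau_i)$ and $m_i=\E(V_i\mid V_i>\tau_i)$, with $m_i=0$ if $p_i=0$. Let $Y_i$ equal $m_i$ with probability $p_i$ and 0 otherwise. Write $K(\sigma)=\E\opt(Y)$.

First, a fixed-threshold policy earns $K(\sigma)$. Interview the members of $\sigma$ in decreasing order of $m_i$, using the thresholds $\tau_i$. The hires depend only on the indicators of $V_i>\tau_i$. Given these indicators, a hire $i$ has mean value $m_i$. The hires are chosen by the greedy algorithm for the weights $m_i\Ind\{V_i>\tau_i\}$, which are distributed as $Y$.

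Second, by \eqref{eq:layer}, adding $Y_i$ to its predecessors increases $\opt$ by $(Y_i-\theta_i)^+$. This has expectation $p_i\,\E(m_i-\theta_i)^+\ge p_i(m_i-\tau_i)=\E(V_i-\tau_i)^+$. Hence
\begin{equation}\label{eq:surplus}
\sum_{i\in\sigma}\E(V_i-\tau_i)^+\le K(\sigma).
\end{equation}

Third, let $A$ be an independent set of listed applicants. For every $x$, at most $r(\{j:Y_j>x\})$ members of $A$ lie in the span of $\{j:Y_j>x\}$. Integrating over $x$ and taking expectations over $Y$ gives
\begin{equation}\label{eq:thresholds}
\sum_{i\in A}\tau_i\le K(\sigma).
\end{equation}

Now let $\sigma$ be the list interviewed by an optimal policy. By \eqref{eq:thresholds}, its reward is at most $K(\sigma)+\sum_{i\in\sigma}(V_i-\tau_i)^+$ in every outcome. Each $\tau_i$ is determined before $V_i$ is observed. Conditioning as in Lemma~\ref{lem:benchmark} and applying \eqref{eq:surplus} to each realized list, we obtain $\OPT\le2\,\E K(\sigma)$. Some feasible list therefore has $K(\sigma)\ge\OPT/2$. \qed

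\subsection{Proof of Theorem~\ref{thm:large}}

Run an optimal policy on values $V$, let $\sigma$ be its list, and let $V'$ be an independent copy of $V$. Fix a department with $k'\ge k$ openings and a level $x\ge0$. Among the first $t$ interviews, let $N_t$ count the applicants of this department with $V_i>x$, and let $N'_t$ count those with $V'_i>x$. Let $T$ be the first time that $N_t=k'$, or the end of the list if this does not happen. Set $\mu=\E N_T$.

Reveal $V_i$ and $V'_i$ together when $i$ is interviewed. Given the past, the increments of $N$ and $N'$ are independent Bernoulli variables with a common mean $\rho_t$. Therefore
\[
\E N'_T=\mu,\qquad \E(N'_T-N_T)^2=\E\sum_{t\le T}2\rho_t(1-\rho_t)\le2\mu .
\]
Since $N_T\le k'$, the Cauchy--Schwarz and Markov inequalities give
\[
\E(N'_T-k')^+\le\E\big[\,|N'_T-N_T|\,\Ind\{N'_T>k'\}\big]\le\sqrt{2\mu}\,\sqrt{\mu/k'} .
\]
Let $N$ and $N'$ be the counts at the end of the list. Then $\min\{N,k'\}=N_T$ and $N'\ge N'_T$, so
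\[
\E\min\{N',k'\}\ \ge\ \mu-\mu\sqrt{2/k'}\ \ge\ \big(1-\sqrt{2/k}\big)\,\E\min\{N,k'\}.
\]

Integrate over $x$ and sum over departments, using \eqref{eq:layer}. Since $V'$ is independent of $\sigma$, some fixed set in $\FF$ has expected hindsight value at least $(1-\sqrt{2/k})\,\OPT$. Apply Proposition~\ref{prop:known} to each department within this set. The factor $1-e^{-k}k^k/k!$ increases with $k$, which gives the first bound. The second follows from $e^{-k}k^k/k!\le1/\sqrt{2\pi k}$ and $\sqrt2+1/\sqrt{2\pi}<2$. \qed

\end{document}
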